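\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Leave-One-Out Proof of Delocalization and the\\ Diffusion Profile for Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Erd\H os, Knowles, Yau and Yin on $N\times N$ random band matrices with band width $W\gg N^{4/5}$: the improved local semicircle law, the diffusion profile of the squared resolvent entries, and the delocalization of most eigenvectors. We obtain the original error terms in the whole original range of parameters, for general entry distributions. The proof removes one row of the matrix at a time and uses neither graphical nor cumulant expansions. The only result it takes from random matrix theory is the classical moment bound for quadratic forms. The argument does not need translation invariance and applies in any dimension.
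\end{abstract}

\section{Introduction}

A random band matrix is a Hermitian matrix $H=(h_{xy})$, indexed by a discrete circle with $N$ sites, whose entries are independent and centred and whose variances $s_{xy}$ die out when $|x-y|$ exceeds a scale $W$. For bounded $W$ it resembles a random Schr\"odinger operator and its eigenvectors are localized. For $W=N$ it resembles a Wigner matrix and its eigenvectors are spread over all sites. Fyodorov and Mirlin \cite{FM} predicted that the transition takes place at $W\asymp N^{1/2}$.

Erd\H os and Knowles \cite{EK} proved that most eigenvectors are delocalized for $W\gg N^{6/7}$. Erd\H os, Knowles, Yau and Yin \cite{EKYY} reached $W\gg N^{4/5}$ and showed that the resolvent $G=(H-z)^{-1}$ has a diffusive profile. The exponent was then lowered to $7/9$ by He and Marcozzi \cite{HM}, to $3/4$ in \cite{BYY,YY18}, and to $8/11$ for Gaussian entries in \cite{DY}. Yau and Yin \cite{YY} reached the predicted value $1/2$ for a Gaussian model, and Erd\H os and Riabov \cite{ER} did so for general entries and variance profiles. For the localized side see \cite{Dr}.

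The central object of \cite{EKYY} is the matrix $T_{xy}=\sum_i s_{xi}|G_{iy}|^2$. It satisfies
\begin{equation}\label{introT}
T=|m|^2ST+|m|^2S+\mathcal E,
\end{equation}
where $S=(s_{xy})$ and $m$ is the Stieltjes transform of the semicircle law. Without the error $\mathcal E$, the solution is the diffusion profile $\Theta=|m|^2S(1-|m|^2S)^{-1}$. The difficulty is that $\mathcal E$ is a sum of strongly correlated terms. In \cite{EKYY} it is controlled by the Fluctuation Averaging Theorem, whose proof by graphical expansion fills the companion paper \cite{EKY}. The simplest earlier proof known to us is that of \cite{HM}, which decomposes $\mathcal E$ into Fourier modes and estimates their high moments by cumulant expansions. Both proofs take the local semicircle law of \cite{EYY} as an input.

In this paper we prove the main theorems of \cite{EKYY} without any of these tools. Our aim is simplicity, and we do not reach the exponents of \cite{HM} or of the later works. The probabilistic argument, including the a priori local law, is contained in Sections \ref{sec:prelim}--\ref{sec:solve}.

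The idea is as follows. Inverting \eqref{introT} gives
\begin{equation}\label{introY}
T_{xy}-\Theta_{xy}\approx\sum_i X_i,
\end{equation}
where $X_i$ has mean zero when we average over the $i$-th row of $H$. A sum of this kind is small if it depends weakly on each row (Lemma \ref{lem:stein}). To measure this dependence on the right-hand side of \eqref{introY}, one would have to expand every $X_j$. We measure it on the \emph{left-hand side}. Deleting row $i$ changes $G$ by a matrix of rank one, so it changes $T_{xy}$ essentially by $G_{iy}$ times the $i$-th coordinate of a single vector. The Cauchy--Schwarz inequality and the trivial bound $\|G\|\le1/\im z$ then control the sum over $i$. This already gives the thresholds and the error terms of \cite{EKYY}.

Several ingredients come from earlier work. Equation \eqref{introT}, the separate treatment of its constant mode, and its iterative solution are from \cite{EKYY}. Lemmas \ref{lem:stab} and \ref{lem:weak} follow \cite{EYY,EKYY2,EKYY}. Lemma \ref{lem:stein} is a Stein-type moment inequality (see \cite{Ch}); G\"otze, Naumov and Tikhomirov \cite{GNT}, following earlier work of G\"otze and Tikhomirov, used this method with row deletion for the trace of the resolvent of a Wigner matrix. Recursive moment estimates were brought to \eqref{introT} in \cite{HM}. Black, Drogin and Hern\'andez \cite{BDH} avoid expansions in the Gaussian Anderson model by applying concentration inequalities to the resolvent. The positivity argument of Section \ref{sec:ev} is familiar from work on eigenstate thermalization \cite{CES}. What we add is the use of row deletion on $T$ itself, in Proposition \ref{prop:key}, and the observation that crude norm bounds then suffice throughout.

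\section{Formulation of the results}

\subsection{Setup}

Let $\T=[-N/2,N/2)\cap\mathbb Z$. We write $[x]_N$ for the representative of $x$ modulo $N$ in $\T$, and set $|x|_N=|[x]_N|$ and $\langle x\rangle=(1+x^2)^{1/2}$. Fix $\delta>0$ and a smooth even probability density $f$ with $f(x)\le C_n\langle x\rangle^{-n}$ for every $n$. For $N^\delta\le W\le N$ put
\begin{equation}\label{band}
s_{ij}=\frac1{Z_{N,W}}\,f\Big(\frac{[i-j]_N}{W}\Big),\qquad \sum_js_{ij}=1 .
\end{equation}
As in \cite{EKYY}, the normalization satisfies $Z_{N,W}\asymp W$. This is automatic when $N/W$ is large, and otherwise it is a nondegeneracy condition on $f$.

The Hermitian matrix $H$ has entries $h_{ij}=\sqrt{s_{ij}}\,\zeta_{ij}$. The variables $(\zeta_{ij})_{i\le j}$ are independent, real or complex, and satisfy
\begin{equation}\label{moments}
\E\zeta_{ij}=0,\qquad \E|\zeta_{ij}|^2=1,\qquad \E|\zeta_{ij}|^p\le\mu_p\quad\text{for all }p .
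\end{equation}
No condition on $\E\zeta_{ij}^2$ is needed. We denote by $P_i$ the expectation over the $i$-th row and column of $H$, and set $Q_i=1-P_i$.

Fix $\kappa>0$. The spectral parameter $z=E+\ii\eta$ always satisfies $E\in I:=[-2+\kappa,2-\kappa]$ and $0<\eta\le10$. Let $G=(H-z)^{-1}$, and let $m$ be the solution of $m+m^{-1}+z=0$ with $\im m>0$. We study
\[
\Lambda=\max_{x,y}|G_{xy}-m\delta_{xy}|,\qquad T_{xy}=\sum_is_{xi}|G_{iy}|^2,\qquad \Theta=\frac{|m|^2S}{1-|m|^2S}.
\]

We write $A\ll B$ if $A\le N^{-c}B$ for some fixed $c>0$. For random variables $X$ and $Y\ge0$ we write $X\prec Y$, or $X=O_\prec(Y)$, if for all $\ep,q>0$ we have $\mathbb P(|X|>N^\ep Y)\le N^{-q}$ for large $N$. All estimates are uniform in $z$ and in the matrix indices. Constants may depend on $f,\delta,\kappa,\mu_p$ and on the exponents implicit in $\ll$.

\subsection{Local semicircle law and delocalization}

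Set
\[
\Phi^2=\max\Big\{\frac1{N\eta},\frac1{W\sqrt\eta}\Big\}.
\]

\begin{theorem}[Improved local semicircle law]\label{thm:local}
If $\eta\gg N^2/W^3$, then $\Lambda^2\prec\Phi^2$.
\end{theorem}

This is \cite[Theorem 2.2]{EKYY}, without its additional hypothesis $N\ll W^{5/4}$.

Let $u_1,\dots,u_N$ be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_1,\dots,\lambda_N$. Let $P_{x,\ell}$ be the projection onto the sites $y$ with $|y-x|_N\ge\ell$. As in \cite{EK,EKYY}, the bulk eigenvectors localized on the scale $\ell$ are indexed by
\[
\cA_{\ep,\ell}=\Big\{j:\ \lambda_j\in I,\ \sum_x|u_j(x)|\,\|P_{x,\ell}u_j\|\le\ep\Big\}.
\]

\begin{corollary}[Eigenvector delocalization]\label{cor:deloc}
If $N\ll W^{5/4}$ and $1\le\ell\ll N$, then $|\cA_{1/2,\ell}|/N\prec W^{-1/2}+\ell/N$. In particular, $|\cA_{\ep,\ell}|/N\le\sqrt{2\ep}+O_\prec(N^{-c})$ for every $\ep>0$.
\end{corollary}

The second statement is \cite[Corollary 2.4]{EKYY}.

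\subsection{Diffusion profile}

Let $\alpha=2/\sqrt{4-E^2}$ and $D=\frac12\sum_{x\in\T}(x/W)^2s_{x0}$. For a fixed integer $K\ge1$ define
\[
\Upsilon_{xy}=\frac1{N\eta}+\frac1{W\sqrt\eta}\exp\Big[-\frac{\sqrt{\alpha\eta}}{W\sqrt D}|x-y|_N\Big]+\frac1W\Big\langle\frac{\sqrt\eta\,|x-y|_N}{W}\Big\rangle^{-K}.
\]
The next result is \cite[Theorem 2.5]{EKYY}.

\begin{theorem}[Diffusion profile]\label{thm:profile}
If $N\ll W^{5/4}$ and $(W/N)^2\le\eta\le1$, then
\begin{gather}
T_{xy}-\Theta_{xy}\prec\frac1{N\eta},\qquad
P_x|G_{xy}|^2-|m|^2\delta_{xy}-|m|^2\Theta_{xy}\prec\frac1{N\eta}+\frac{\delta_{xy}}{\sqrt W},\label{prof1}\\
T_{xy}\prec\Upsilon_{xy},\qquad |G_{xy}-m\delta_{xy}|^2\prec\Upsilon_{xy}.\label{prof2}
\end{gather}
\end{theorem}

\subsection{General variance matrices}\label{sec:general}

Both theorems follow from a statement with no geometry in it. Let $S$ be any symmetric $N\times N$ matrix with nonnegative entries and row sums $1$, and define $H$ by \eqref{moments} as before. Assume that, for a constant $c_0\in(0,1]$ and some $g\in[0,1]$,
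\begin{equation}\label{gap}
-1+c_0\le S\le1-g\quad\text{on the orthogonal complement of the constant vectors.}
\end{equation}
Define
\[
M=\frac1{\max_{i,j}s_{ij}},\qquad \theta=\max_{x,y}\Theta_{xy},\qquad
\psi=\frac1{\sqrt{M\eta}},\qquad \Gamma=\frac1{\eta+g},\qquad \varrho=\sqrt\Gamma\,\psi .
\]

\begin{theorem}\label{thm:general}
Assume \eqref{gap} and $\varrho\ll1$. Then
\begin{gather}
T_{xy}-\Theta_{xy}\prec\varrho\,\theta,\qquad \Lambda^2\prec\theta,\label{gen1}\\
P_x|G_{xy}|^2-|m|^2\delta_{xy}-|m|^2\Theta_{xy}\prec\varrho\,\theta+\delta_{xy}\psi^2 .\label{gen2}
\end{gather}
Moreover, $|G_{xy}|^2\prec T_{xy}$ for $x\ne y$.
\end{theorem}

To apply it to band matrices we need only the following deterministic facts, which are proved in Appendix \ref{app}.

\begin{proposition}\label{prop:det}
The matrix \eqref{band} satisfies $M\asymp W$ and \eqref{gap} with $g=c(W/N)^2$. Moreover, $\theta\le C\Phi^2$ and $\Theta_{xy}\prec\Upsilon_{xy}$.
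\end{proposition}

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:solve} we work under the hypotheses of Theorem \ref{thm:general}. They imply $\psi\le C\varrho\ll1$, $M^{-1}\le10\psi^2$ and $\eta\ge1/N$. We write $e_i$ for the standard basis vectors, $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\|\cdot\|_\infty$ for the maximum norm and its operator norm.

The relation $\prec$ is preserved under products and under sums of polynomially many terms. Every variable whose expectation we take is bounded by a fixed polynomial in $N$ and the $|\zeta_{ij}|$. For such $X$ and deterministic $\xi\ge N^{-C}$, the bound $X\prec\xi$ holds if and only if $\|X\|_{L^p}\le N^\ep\xi$ for all $p,\ep$ and large $N$. In particular it implies $P_iX\prec\xi$.

The formula $m=(-z+\sqrt{z^2-4})/2$ and the imaginary part of $m+m^{-1}+z=0$ give
\begin{equation}\label{m}
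c\le\im m\le|m|<1,\qquad \im m=\alpha^{-1}+O(\eta),\qquad |m|^{-2}-1=\frac\eta{\im m}.
\end{equation}
Since $\Theta=\sum_{n\ge1}|m|^{2n}S^n$ and $0\le(S^n)_{xy}\le1/M$, it follows that
\begin{equation}\label{theta}
\sum_x\Theta_{xy}=\frac{\im m}\eta,\qquad \frac cM+\frac c{N\eta}\le\theta\le C\psi^2 .
\end{equation}

\subsection{Deleting a row}

Let $S_x$ be the diagonal matrix with entries $(s_{xk})_k$, so that
\[
\|S_x\|\le1/M,\qquad T_{xy}=\|S_x^{1/2}Ge_y\|^2 .
\]
Let $G^{(i)}$ be the resolvent of $H$ with the $i$-th row and column deleted, extended by zeros to an $N\times N$ matrix. Let $\bz_i$ be the column $(\zeta_{ki})_k$ with its $i$-th coordinate set to zero, and let $\bh_i=S_i^{1/2}\bz_i$. Block inversion gives
\begin{gather}
\frac1{G_{ii}}=h_{ii}-z-\bh_i^*G^{(i)}\bh_i,\qquad G=G^{(i)}+\frac{Ge_ie_i^*G}{G_{ii}},\label{schur1}\\
Ge_i=G_{ii}\big(e_i-G^{(i)}\bh_i\big),\qquad e_i^*G=G_{ii}\big(e_i^*-\bh_i^*G^{(i)}\big).\label{schur2}
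\end{gather}
Both $G$ and $G^{(i)}$ have norm at most $1/\eta$ and satisfy the Ward identity
\begin{equation}\label{ward}
\sum_k|G_{kl}|^2=\sum_k|G_{lk}|^2=\frac{\im G_{ll}}\eta .
\end{equation}

We quote one result \cite[Lemma B.26]{BS}: if the coordinates of $\bz$ are independent and satisfy \eqref{moments}, then $\|\bz^*A\bz-\tr A\|_{L^p}\le C_p\|A\|_{\HS}$ for every deterministic matrix $A$. Suppose that the matrix $A$ and the vector $b$ are independent of row $i$ and supported on the indices different from $i$. Applying the quoted bound conditionally to $A$, $A^*A$ and $bb^*$, we get
\begin{equation}\label{lde}
\bz_i^*A\bz_i-\tr A\prec\|A\|_{\HS},\qquad \|A\bz_i\|\prec\|A\|_{\HS},\qquad b^*\bz_i\prec\|b\| .
\end{equation}

\subsection{Stability}

Let $\Pi$ be the matrix with all entries $1/N$, so that $S\Pi=\Pi S=\Pi$, and set
\[
\cK=(1-|m|^2S)^{-1}(1-\Pi)S=|m|^{-2}(1-\Pi)\Theta .
\]

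\begin{lemma}\label{lem:stab}
We have $\|(1-m^2S)^{-1}\|_\infty\le C\log N$ and
\begin{equation}\label{K}
|\cK_{xi}|\le C\theta,\qquad \sum_i|\cK_{xi}|\le C\Gamma\log N,\qquad \sum_i|\cK_{xi}|^2\le\frac{C\Gamma^2}M .
\end{equation}
\end{lemma}

\begin{proof}
If $\|A_n\|_\infty\le2$ and $\|A_n\|\le(1-a)^n$ with $0<a\le1$, then
\begin{equation}\label{log}
\sum_{n\ge0}\|A_n\|_\infty\le\sum_{n\ge0}\min\{2,\sqrt N(1-a)^n\}\le\frac{C\log N}a .
\end{equation}
Let $t$ be an eigenvalue of $S$. If $t\le0$ then $|1-m^2t|\ge c_0$, and if $t\ge0$ then $\re(1-m^2t)\ge1-(\re m)^2\ge(\im m)^2$. Hence $|1+m^2t|^2\le4-|1-m^2t|^2\le4-c$. So $A=(1+m^2S)/2$ satisfies $\|A\|\le1-c$ and $\|A\|_\infty\le1$. The first claim follows from \eqref{log} and $(1-m^2S)^{-1}=\frac12\sum_nA^n$.

The first bound in \eqref{K} holds because the entries of $\Theta$ and $\Pi\Theta$ lie in $[0,\theta]$. By \eqref{gap} and \eqref{m} we have $\||m|^2(S-\Pi)\|\le1-c/\Gamma$. The second bound is therefore \eqref{log} applied to $\cK=\sum_{n\ge0}|m|^{2n}(S^{n+1}-\Pi)$. For the third, $\cK$ is symmetric and $\|\cK e_x\|\le C\Gamma\|Se_x\|\le C\Gamma M^{-1/2}$.
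\end{proof}

\subsection{Averaging of fluctuations}

The following lemma takes the place of the expansions in \cite{EKY,HM}.

\begin{lemma}\label{lem:stein}
Let $Y=R+\sum_iX_i$, where $i$ runs over a set of rows and $P_iX_i=0$. For each such $i$, let $Y_i$ be independent of row $i$. Suppose that, for a deterministic $\xi\ge N^{-C}$,
\[
R\prec\xi,\qquad \Delta:=\max_i|Y-Y_i|\prec\xi,\qquad V:=\sum_i|X_i|\,|Y-Y_i|\prec\xi^2 .
\]
Then $Y\prec\xi$.
\end{lemma}

\begin{proof}
Fix an integer $p\ge1$ and let $\varphi(y)=\bar y|y|^{2p-2}$. Since $\E X_i\varphi(Y_i)=0$,
\begin{align*}
\E|Y|^{2p}&=\E R\varphi(Y)+\sum_i\E X_i\big(\varphi(Y)-\varphi(Y_i)\big)\\
&\le\E|R||Y|^{2p-1}+2p\,\E V(|Y|+\Delta)^{2p-2}.
\end{align*}
Put $n=\|Y\|_{L^{2p}}$ and $\xi'=N^\ep\xi$. For large $N$, H\"older's inequality gives
\[
n^{2p}\le\xi'n^{2p-1}+2p\,\xi'^2(n+\xi')^{2p-2}.
\]
Hence $n\le C_p\xi'$.
\end{proof}

\section{The self-consistent equation for $T$}\label{sec:T}

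\subsection{Diagonal entries}

Define
\[
v_i=G_{ii}-m,\qquad B_i=S_i^{1/2}G^{(i)}S_i^{1/2},\qquad Z_i=\bz_i^*B_i\bz_i-\tr B_i-h_{ii},\qquad r_i=\frac{(GS_iG)_{ii}}{G_{ii}} .
\]
Then $P_iZ_i=0$, and $|r_i|\le\psi^2$ by Cauchy--Schwarz and \eqref{ward}. By \eqref{schur1},
\[
\tr B_i=m+(Sv)_i-r_i,\qquad \frac1{G_{ii}}=-z-\tr B_i-Z_i=\frac1m-(Sv)_i-Z_i+r_i .
\]
Multiplying the second identity by $mG_{ii}$ gives
\begin{equation}\label{v1}
v_i=mG_{ii}\big((Sv)_i+Z_i-r_i\big),
\end{equation}
or equivalently
\begin{equation}\label{v2}
\big((1-m^2S)v\big)_i=mv_i(Sv)_i+mG_{ii}(Z_i-r_i).
\end{equation}
By Lemma \ref{lem:stab} the quadratic term in \eqref{v2} can be absorbed when $v$ is small. Thus, for large $N$,
\begin{equation}\label{absorb}
\|v\|_\infty\le(\log N)^{-2}\quad\Longrightarrow\quad\|v\|_\infty\le C\log N\,\max_i|Z_i-r_i| .
\end{equation}

Let $B$ be either of the matrices $S_x^{1/2}G^{(i)}S_i^{1/2}$ and $S_i^{1/2}G^{(i)}S_x^{1/2}$. Bounding $s_{xk}$ by $1/M$ and using \eqref{ward} for $G^{(i)}$, we find
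\begin{equation}\label{B}
\|B\|\le\psi^2,\qquad \|B\|_{\HS}^2\le\psi^2\im\tr B_i\le\psi^2(2+\|v\|_\infty).
\end{equation}

\begin{lemma}[A priori bound]\label{lem:weak}
We have $v_i\prec\psi$ and $Z_i\prec\psi$.
\end{lemma}

\begin{proof}
Fix $E$ and a small $\ep>0$. Move the imaginary part of the spectral parameter from $10$ down to $\eta$ in $O(N^3)$ steps of size at most $N^{-3}$. By \eqref{lde}, \eqref{B} and a union bound, the following holds with probability at least $1-N^{-q}$ for any fixed $q$: at every step and for every $i$,
\[
|Z_i-r_i|\le N^\ep\psi\,(1+\|v\|_\infty).
\]
We show by induction that, on this event, $\|v\|_\infty\le N^{2\ep}\psi$ at every step. At imaginary part $10$ this follows from \eqref{v1}, because $|mG_{ii}|\le1/100$. Since $|\partial_\eta v_i|\le2N^2$, the bound at one step gives $\|v\|_\infty\le(\log N)^{-2}$ at the next. Then \eqref{absorb} improves this to $\|v\|_\infty\le CN^\ep\psi\log N\le N^{2\ep}\psi$. Both claims follow.
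\end{proof}

In particular, $|G_{ii}|\asymp1$ with probability $1-O(N^{-q})$ for every $q$, and $\|B\|_{\HS}\prec\psi$ in \eqref{B}.

\begin{lemma}\label{lem:diag}
We have $|G_{ii}|^2=|m|^2\big(1+2\re(mZ_i)\big)+O_\prec(\psi^2)$.
\end{lemma}

\begin{proof}
By \eqref{v1} and Lemma \ref{lem:weak}, it suffices to show that $Y:=(Sv)_x=\tr S_xG-m$ satisfies $Y\prec\psi^2$. Equation \eqref{v2} reads $(1-m^2S)v=m^2Z+O_\prec(\psi^2)$ coordinatewise. By Lemma \ref{lem:stab},
\[
Y=\sum_iw_iZ_i+O_\prec(\psi^2)
\]
with deterministic weights satisfying $\sum_i|w_i|\le C\log N$.

Next we delete row $i$. By \eqref{schur1} and \eqref{schur2},
\[
\tr S_xG=\tr S_xG^{(i)}+G_{ii}\big(s_{xi}+\bz_i^*A\bz_i\big),\qquad A=S_i^{1/2}G^{(i)}S_xG^{(i)}S_i^{1/2}.
\]
The matrix $A$ is a product of two matrices covered by \eqref{B}, so $\tr A\prec\psi^2$ and $\|A\|_{\HS}\prec\psi^3$. The variable
\[
Y_i=\tr S_xG^{(i)}-m+m(s_{xi}+\tr A)
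\]
is independent of row $i$, and $Y-Y_i\prec\psi^3$ by \eqref{lde} and Lemma \ref{lem:weak}. Hence Lemma \ref{lem:stein} applies with $X_i=w_iZ_i$ and $\xi=\psi^2$.
\end{proof}

\subsection{Off-diagonal entries}

\begin{proposition}\label{prop:row}
For $i\ne y$ we have
\[
|G_{iy}|^2\prec T_{iy},\qquad P_i|G_{iy}|^2=|m|^2T_{iy}\big(1+O_\prec(\psi^2)\big).
\]
\end{proposition}

\begin{proof}
The vector $b=S_i^{1/2}G^{(i)}e_y$ is independent of row $i$. By \eqref{schur1} and \eqref{schur2},
\[
G_{iy}=-G_{ii}\,\bz_i^*b,\qquad Ge_y=G^{(i)}e_y+G_{iy}\big(e_i-G^{(i)}\bh_i\big),
\]
and therefore
\[
T_{iy}=s_{ii}|G_{iy}|^2+\|b-G_{iy}B_i\bz_i\|^2 .
\]
From \eqref{lde} and \eqref{B} we get $G_{iy}\prec\|b\|$, $b^*B_i\bz_i\prec\psi^2\|b\|$ and $\|B_i\bz_i\|\prec\psi$. Expanding the square gives
\begin{equation}\label{Tb}
T_{iy}=\|b\|^2\big(1+O_\prec(\psi^2)\big),
\end{equation}
which proves the first claim.

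If $b=0$, both sides of the second claim vanish. Otherwise let $u=b/\|b\|$. Since $P_i|\bz_i^*u|^2=1$, Lemma \ref{lem:diag} gives
\[
P_i|G_{iy}|^2=|m|^2\|b\|^2\Big(1+2\re\big(m\,P_i[Z_i|\bz_i^*u|^2]\big)+O_\prec(\psi^2)\Big).
\]
Put $\sigma_k=\E\zeta_{ki}^2$ and $\tilde u_k=\sigma_k\bar u_k$, so that $\|\tilde u\|\le1$. The term $h_{ii}$ in $Z_i$ has mean zero and is independent of $\bz_i$. Pairing the four remaining factors $\zeta$, we obtain
\[
P_i\big[Z_i|\bz_i^*u|^2\big]=u^*B_iu+\tilde u^*B_i\tilde u+\sum_k\big(\E|\zeta_{ki}|^4-2-|\sigma_k|^2\big)(B_i)_{kk}|u_k|^2 .
\]
This is $O(\|B_i\|)=O(\psi^2)$. The second claim now follows from \eqref{Tb}.
\end{proof}

Define $F_{iy}=|G_{iy}|^2-|m|^2(T_{iy}+\delta_{iy})$. Then \eqref{introT} holds exactly with $\mathcal E=SF$, that is,
\begin{equation}\label{Teq}
(1-|m|^2S)(T-\Theta)=SF .
\end{equation}
Proposition \ref{prop:row} says that $F_{iy}=Q_i|G_{iy}|^2+O_\prec(\psi^2T_{iy})$ for $i\ne y$.

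\section{Solution of the equation for $T$}\label{sec:solve}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $\tau$ be deterministic with $\theta\le\tau\le C\psi^2$. If $T_{xy}\prec\tau$ for all $x,y$, then $T_{xy}-\Theta_{xy}\prec\varrho\tau$ for all $x,y$.
\end{proposition}

\begin{proof}
Fix $x,y$ and let $Y=T_{xy}-\Theta_{xy}$. We verify the hypotheses of Lemma \ref{lem:stein} with $\xi=\varrho\tau$.

By \eqref{Teq} we have $(1-\Pi)(T-\Theta)=\cK F$. By \eqref{ward} and \eqref{theta} we have $(\Pi(T-\Theta))_{xy}=\im v_y/(N\eta)$. Hence $Y=R+\sum_{i\ne y}X_i$, where
\[
X_i=\cK_{xi}\,Q_i|G_{iy}|^2,\qquad
R=\frac{\im v_y}{N\eta}+\cK_{xy}F_{yy}+\sum_{i\ne y}\cK_{xi}\big(P_i|G_{iy}|^2-|m|^2T_{iy}\big).
\]
Lemma \ref{lem:weak} gives $v_y\prec\psi$ and $F_{yy}\prec\psi$. Together with \eqref{theta}, \eqref{K} and Proposition \ref{prop:row}, this yields
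\[
R\prec\theta\psi+\Gamma\psi^2\tau\prec\varrho\tau,\qquad X_i\prec|\cK_{xi}|\,\tau .
\]

For $i\ne y$ let $Y_i=\|S_x^{1/2}G^{(i)}e_y\|^2-\Theta_{xy}$, which is independent of row $i$. By \eqref{schur1},
\[
G^{(i)}e_y=Ge_y-\frac{G_{iy}}{G_{ii}}\,Ge_i ,
\]
and $G_{iy}/G_{ii}\prec\sqrt\tau$ by Proposition \ref{prop:row}. In terms of the vector $a=G^*S_xGe_y$, which does not depend on $i$, we get
\[
|Y-Y_i|\le2\Big|\frac{G_{iy}}{G_{ii}}\Big|\,|a_i|+\Big|\frac{G_{iy}}{G_{ii}}\Big|^2T_{xi}\prec\sqrt\tau\,|a_i|+\tau^2 .
\]
This vector satisfies
\[
|a_i|\le\sqrt{T_{xi}T_{xy}}\prec\tau,\qquad
\|a\|\le\|G\|\,\|S_x^{1/2}\|\sqrt{T_{xy}}\prec\frac{\sqrt\tau}{\eta\sqrt M}.
\]
The first bound gives $\Delta\prec\tau^{3/2}\le C\varrho\tau$. The second, with Cauchy--Schwarz and \eqref{K}, gives
\[
V\prec\tau^{3/2}\sum_i|\cK_{xi}||a_i|+\tau^3\sum_i|\cK_{xi}|
\prec\tau^{3/2}\,\frac\Gamma{\sqrt M}\,\frac{\sqrt\tau}{\eta\sqrt M}+\Gamma\tau^3\le C\varrho^2\tau^2 .
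\]
Lemma \ref{lem:stein} now shows that $Y\prec\varrho\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{ward} and Lemma \ref{lem:weak}, $T_{xy}\le\psi^2\im G_{yy}\prec\psi^2$. Proposition \ref{prop:key} and induction on $k$ give $T_{xy}\prec\theta+\varrho^k\psi^2$ for every fixed $k$. Since $\varrho\ll1$ and $\theta\ge c/N$, a bounded number of steps gives $T_{xy}\prec\theta$. One more application gives $T_{xy}-\Theta_{xy}\prec\varrho\theta$.

For $x\ne y$, Proposition \ref{prop:row} now yields $|G_{xy}|^2\prec T_{xy}\prec\theta$ as well as \eqref{gen2}. For $x=y$, \eqref{gen2} follows from Lemma \ref{lem:diag}, $P_xZ_x=0$ and $\theta\le C\psi^2$.

It remains to bound $v$. The off-diagonal bound, \eqref{schur1} and $1/M\le C\theta$ give $r_i\prec\theta$ and $G^{(i)}_{kl}\prec\delta_{kl}+\sqrt\theta$. Hence $\|B_i\|_{\HS}^2\prec\theta$, and $Z_i\prec\sqrt\theta$ by \eqref{lde}. By Lemma \ref{lem:weak} we may apply \eqref{absorb}, which gives $\|v\|_\infty\prec\sqrt\theta$.
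\end{proof}

\section{Bounds for band matrices}

We return to the variances \eqref{band} and use Proposition \ref{prop:det}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $\varrho^2\le(M\eta g)^{-1}\le CN^2/(W^3\eta)\ll1$. Hence \eqref{gen1} gives $\Lambda^2\prec\theta\le C\Phi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
The hypotheses give $\eta\ge(W/N)^2\gg W^{-1/2}$. Therefore
\[
\varrho\le\frac C{\eta\sqrt W}\ll1,\qquad \psi^2\le\frac C{\sqrt W},\qquad \theta\le\frac C{W\sqrt\eta},
\]
and
\[
\varrho\theta\le\frac C{N\eta}\cdot\frac N{W^{3/2}\sqrt\eta}\le\frac C{N\eta}\cdot\frac{N^2}{W^{5/2}}\le\frac C{N\eta}.
\]
So \eqref{prof1} follows from \eqref{gen1} and \eqref{gen2}. Next, $T_{xy}\prec\Theta_{xy}+(N\eta)^{-1}\prec\Upsilon_{xy}$. The last bound in \eqref{prof2} follows from $|G_{xy}|^2\prec T_{xy}$ if $x\ne y$, and from $\Lambda^2\prec\Phi^2\le\Upsilon_{xx}$ if $x=y$.
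\end{proof}

\section{Delocalization of eigenvectors}\label{sec:ev}

\begin{proposition}\label{prop:ev}
Suppose that, for some $\eta\in[1/N,1]$, we have $\Lambda^2\prec(N\eta)^{-1}$ uniformly in $E\in I$. Then $|\cA_{1/2,\ell}|/N\prec\eta+\ell/N$ for $1\le\ell\le N$.
\end{proposition}

\begin{proof}
Let $j\in\cA_{1/2,\ell}$. The terms of the sum defining this set are at most $1$, so $\sum_x|u_j(x)|^2\|P_{x,\ell}u_j\|^2\le1/2$. Hence $\|P_{x,\ell}u_j\|^2\le1/2$ for some $x$.

Choose $O(N/\ell)$ arcs $J\subset\T$, with $O(\ell)$ sites each, such that every set $\{y:|y-x|_N<\ell\}$ lies in one of them. Choose $O(1/\eta)$ energies $E\in I$ such that every point of $I$ is within $\eta$ of one of them. Each $j\in\cA_{1/2,\ell}$ can then be assigned to a pair $(J,E)$ with $\|\mathbf 1_Ju_j\|^2\ge1/2$ and $|\lambda_j-E|\le\eta$.

Fix a pair, and write $\im G=(G-G^*)/2\ii=\sum_j\gamma_ju_ju_j^*$ with $\gamma_j=\eta/|\lambda_j-z|^2$. Then
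\[
\sum_j\gamma_j^2\|\mathbf 1_Ju_j\|^4\le\sum_{j,k}\gamma_j\gamma_k|u_j^*\mathbf 1_Ju_k|^2=\sum_{x,y\in J}|(\im G)_{xy}|^2\prec\ell+\frac{\ell^2}{N\eta}.
\]
Each $j$ assigned to the pair contributes at least $(4\eta)^{-2}$ to the left-hand side. Summing over the $O(N/(\ell\eta))$ pairs gives $|\cA_{1/2,\ell}|\prec N\eta+\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deloc}]
Take $\eta=W^{-1/2}$. Then $N^2/W^3\ll\eta\le(W/N)^2$, so Theorem \ref{thm:local} gives $\Lambda^2\prec(N\eta)^{-1}$, and Proposition \ref{prop:ev} applies. The second claim follows from the first if $\ep\le1/2$, and is trivial otherwise.
\end{proof}

\section{Extension to a mean-field component and to higher dimensions}

Theorem \ref{thm:general} also covers the following two models of \cite{EKYY}.

\begin{theorem}[Small mean-field component]\label{thm:mf}
Let $0\le\nu\le1/2$. Replace $H$ by $\sqrt{1-\nu}\,H+\sqrt\nu\,U$, where $U$ is an independent Wigner matrix such that the entries of $\sqrt N\,U$ satisfy \eqref{moments}. If $\eta(\eta+\nu)\gg1/W$, then
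\[
\Lambda^2\prec\frac1{N\eta}+\frac1{W\sqrt{\eta+\nu}} .
\]
If $\nu\gg(N/W^2)^{2/3}$ and $1\le\ell\ll N$, then $|\cA_{1/2,\ell}|/N\prec N^{-c}$.
\end{theorem}

\begin{theorem}[Higher dimensions]\label{thm:d}
Let $d\ge2$. Define $S$ by \eqref{band} on the torus $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$, a rapidly decaying density $f$ on $\mathbb R^d$, and normalization of order $W^d$. If $\eta\gg L^2/W^{d+2}$, then $\Lambda^2\prec W^{-d}+(N\eta)^{-1}$. If $L\ll W^{1+d/4}$ and $(W/L)^2\le\eta\le1$, then
\[
T_{xy}-\Theta_{xy}\prec\frac1{N\eta}+\frac1{W^{3d/2}\eta},
\]
and $P_x|G_{xy}|^2-|m|^2\delta_{xy}-|m|^2\Theta_{xy}$ obeys the same bound with the additional term $\delta_{xy}W^{-d/2}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:mf} and \ref{thm:d}]
In both cases the variance matrix is $(1-\nu)S+\nu\Pi$, with $\nu=0$ in the second, and $M\asymp W^d$. Its eigenvalue at a momentum $p\ne0$ is $(1-\nu)\hat s(p)$, in the notation of Appendix \ref{app}. The bound \eqref{sgap} holds in any dimension, by the same proof with a cube in place of an interval. Thus \eqref{gap} holds with $g\asymp\nu+(W/L)^2$, where $L=N$ if $d=1$. Treating the momenta $W|p|>1$ by Plancherel's identity, as in the appendix, we get
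\[
\theta\le\frac C{N\eta}+\frac C{W^d}+\frac CN\sum_{0<W|p|\le1}\frac1{\eta+\nu+W^2|p|^2}.
\]
The last term is at most $C/(W\sqrt{\eta+\nu})$ for $d=1$, and at most $CW^{-d}\log N$ for $d\ge2$.

Each of the hypotheses on $\eta$ implies $\varrho\ll1$, so the resolvent bounds follow from Theorem \ref{thm:general}. For the profile in Theorem \ref{thm:d} we use $\eta\gg W^{-d/2}$ and $\varrho\le C/(\eta W^{d/2})$. For the eigenvectors in Theorem \ref{thm:mf}, take $\eta=N^c/(W\nu)$ with $c$ small. Then $\eta\ll1$ and $\eta\le W\sqrt\nu/N$, so Proposition \ref{prop:ev} applies.
\end{proof}

We do not pursue the remaining extensions in \cite[Section 8]{EKYY}. These concern the spatial asymptotics and the eigenvectors for $d\ge2$, and slowly decaying $f$.

\appendix
\section{The deterministic profile}\label{app}

Here we prove Proposition \ref{prop:det}. Up to \eqref{thetax} this is a shortened form of the Fourier computation in \cite[Appendix A]{EKYY}.

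We have $s_{x0}\le C_nW^{-1}\langle x/W\rangle^{-n}$ for every $n$. Hence half of the mass of $(s_{x0})$ lies in $|x|\le CW$, and $s_{x0}\ge c/W$ at some such $x$. It follows that $M\asymp W$ and $D\asymp1$. By uniform continuity of $f$ on compact sets, the bound $s_{x0}\ge c/W$ holds, with a smaller $c$, on an interval of $n\asymp W$ consecutive sites.

The eigenvalues of $S$ are $\hat s(p)=\sum_{x\in\T}e^{-\ii px}s_{x0}=\sum_{x\in\T}\cos(px)s_{x0}$, for $p\in\frac{2\pi}N\T$. Since $(s_{x0})$ dominates a constant $c_1$ times the uniform distribution on the above interval,
\begin{equation}\label{sgap}
|\hat s(p)|\le1-c_1+c_1\Big|\frac{\sin(np/2)}{n\sin(p/2)}\Big|\le1-c\min\{1,W^2p^2\}.
\end{equation}
Taylor expansion of the cosine gives
\begin{equation}\label{taylor}
\hat s(p)=1-DW^2p^2+O(W^4p^4).
\end{equation}
Thus $\hat s(p)\le1-c(W/N)^2$ for $p\ne0$. Also $\hat s(p)\ge-1+c_0$, by \eqref{taylor} for small $W|p|$ and by \eqref{sgap} otherwise. This proves \eqref{gap}.

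The eigenvalues of $\Theta$ are
\[
\hat\Theta(p)=\frac{\hat s(p)}{\beta+1-\hat s(p)},\qquad \beta=|m|^{-2}-1 .
\]
By \eqref{m}, $\beta\asymp\eta$ and $\beta=\alpha\eta+O(\eta^2)$. For $W|p|\le1$, \eqref{sgap} and \eqref{taylor} give $\hat\Theta(p)=(\alpha\eta+DW^2p^2)^{-1}+O(1)$, and there are $O(N/W)$ such $p$. For $W|p|>1$, \eqref{sgap} gives $\hat\Theta(p)=|m|^2\hat s(p)+O(\hat s(p)^2)$. Moreover,
\[
s_{x0}\le\frac CW,\qquad \frac1N\sum_p\hat s(p)^2=\sum_xs_{x0}^2\le\frac CW,\qquad
\frac1N\sum_{p\in\frac{2\pi}N\mathbb Z,\ W|p|>1}\frac1{W^2p^2}\le\frac CW .
\]
Fourier inversion and Poisson summation therefore give, with $\omega=\sqrt{\alpha\eta}/(W\sqrt D)$,
\begin{equation}\label{thetax}
\Theta_{x0}=\frac1N\sum_{p\in\frac{2\pi}N\mathbb Z}\frac{e^{\ii px}}{\alpha\eta+DW^2p^2}+O\Big(\frac1W\Big)
=\frac1{2W\sqrt{D\alpha\eta}}\sum_{j\in\mathbb Z}e^{-\omega|x+jN|}+O\Big(\frac1W\Big).
\end{equation}
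For $x\in\T$ the terms $j\ne0$ of the last sum add up to at most $1/\sinh(\omega N/2)\le2/(\omega N)$. Hence
\begin{equation}\label{thetaup}
\Theta_{x0}\le C\Big(\frac{e^{-\omega|x|}}{W\sqrt\eta}+\frac1{N\eta}+\frac1W\Big),
\end{equation}
and in particular $\theta\le C\Phi^2$.

Finally, fix $\ep>0$ and let $\lambda=\sqrt\eta\,|x|/W$. If $\lambda\le N^\ep$, then \eqref{thetaup} gives $\Theta_{x0}\le CN^{K\ep}\Upsilon_{x0}$. Suppose that $\lambda>N^\ep$. Let $\chi_1,\chi_2,\dots$ be independent integers with law $(s_{u0})_{u\in\T}$, each multiplied by an independent random sign; the sign does not change their law modulo $N$. They are centred and $\E\chi_1^{2q}\le C_qW^{2q}$. By Markov's inequality,
\[
(S^n)_{x0}\le\mathbb P\big(|\chi_1+\dots+\chi_n|\ge|x|\big)\le C_q\Big(\frac{nW^2}{x^2}\Big)^q .
\]
Summing against $|m|^{2n}\le e^{-c\eta n}$ gives $\Theta_{x0}\le C_q\eta^{-1}\lambda^{-2q}$, which is at most $(N\eta)^{-1}$ if $q>1/\ep$ and $N$ is large. By translation invariance, $\Theta_{xy}\prec\Upsilon_{xy}$. \qed

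\end{document}
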